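\documentclass[letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Lefthanded Local Lemmas approach Shearer's condition on every graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pp}{\mathrm{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\stm}{\setminus}
\newcommand{\sbs}{\subseteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observ}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\begin{document}
\maketitle

\begin{abstract}
Pegden showed that on chordal dependency graphs the Lefthanded Local Lemma is as strong as Shearer's optimal condition, which can therefore be checked efficiently on these graphs.

We treat arbitrary graphs. A Lefthanded Local Lemma with weights on paths of length at most $k$ is exact on chordal graphs, and comes within a factor $1+O(k^{-2})$ of Shearer's condition on every labeled graph; this rate is best possible. The ordinary Local Lemma always comes within a factor $e$, which is also best possible, and we find the exact loss from checking Shearer's condition only on balls of a given radius. Finally, we give fully polynomial randomized approximation schemes for Shearer's threshold and, given inverse-polynomial slack, for Shearer's bound, on all graphs.
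\end{abstract}

\section{Introduction}

Let $\{A_v\}_{v\in V}$, where $V=\{1,\dots,n\}$, be events which we hope to avoid simultaneously. Let $G$ be a graph on $V$ with labels $0\le p_v\le 1$, and write $N(v)$ and $N[v]$ for open and closed neighborhoods. We say that the events \emph{fit} $(G,p)$ if each $A_v$ has probability at most $p_v$ and is independent of the $\sigma$-algebra generated by the $A_u$ with $u\notin N[v]$. Let $\LL(G)$ be the set of labelings $p$ such that $\pp(\bigcap\bar A_v)>0$ for all events fitting $(G,p)$. The usual way to prove that $p\in\LL(G)$ goes back to Erd\H{o}s and Lov\'asz \cite{EL}.

\begin{theorem}[Lov\'asz Local Lemma]\label{t.lll}
If numbers $0\le x_v<1$ satisfy $p_v\le x_v\prod_{u\sim v}(1-x_u)$ for all $v$, then $\pp(\bigcap\bar A_v)\ge\prod_v(1-x_v)$ for all events fitting $(G,p)$.
\end{theorem}

Shearer \cite{Sh} described $\LL(G)$ exactly, in terms of the polynomials
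\[
\BB_p(S):=\sum_{\substack{I\sbs S\\ I\text{ indep.}}}(-1)^{|I|}\prod_{v\in I}p_v\qquad(S\sbs V).
\]
We use his theorem in the following form (see \cite{SS}).

\begin{theorem}[Shearer]\label{t.S}
We have $p\in\LL(G)$ if and only if $\BB_p(S)>0$ for all $S\sbs V$. In that case $\BB_p(V)$ is the least value of $\pp(\bigcap\bar A_v)$ over events fitting $(G,p)$.
\end{theorem}

This condition involves the whole graph at once, and it is natural to ask how much of its strength a local condition can have. Pegden \cite{Pe} answered this for chordal graphs, those with no induced cycle of length at least $4$. Call the order on $V$ \emph{perfect} if the larger neighbors of each vertex are pairwise adjacent. The chordal graphs are exactly those admitting a perfect order. For a perfect order, Pegden's Lefthanded Local Lemma says that the product in the hypothesis of Theorem \ref{t.lll} may be restricted to $u<v$, and his main theorem says that nothing more can be gained. (He works with tree orders, whose linear extensions are perfect.)

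\begin{theorem}[Pegden]\label{t.P}
If the order is perfect and $p\in\LL(G)$, there are $0\le x_v<1$ with
\[
p_v=x_v\prod_{u\sim v,\ u<v}(1-x_u)\quad\text{for all }v,\qquad \prod_v(1-x_v)=\BB_p(V).
\]
\end{theorem}

Chordality has since been shown to decide whether Shearer's condition is tight for events determined by independent variables \cite{HLLWX} and for the Moser--Tardos algorithm \cite{HLS}. For general graphs, Bissacot, Fern\'andez, Procacci and Scoppola \cite{BFPS} and Kolipaka, Szegedy and Xu \cite{KSX} gave conditions lying between Theorems \ref{t.lll} and \ref{t.S}. We know of no earlier result bounding the distance from such a local condition to Shearer's uniformly over all labeled graphs.

To obtain one, we move the weights from vertices to short paths. For a path $P=v_0v_1\cdots v_j$, let $v_P:=v_j$, let $[P]_k$ be the final segment of $P$ with $\min(j,k)$ edges, and let
\[
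V_P:=V\stm\bigcup_{i<j}\bigl(\{v_i\}\cup\{w\in N(v_i): w>v_{i+1}\}\bigr).
\]

\begin{definition}
Fix $k\ge1$. The \emph{successors} of a one-vertex path $v$ are the paths $vu$ with $u\sim v$ and $u<v$. The successors of a longer path $P$ are the paths $[Pu]_k$ with $u\in N(v_P)\cap V_P$. A \emph{$k$-state} is a path reached from a one-vertex path by taking successors zero or more times.
\end{definition}

\begin{theorem}[Lefthanded Local Lemma with memory $k$]\label{t.mem}
Let $G$ be any graph on $V$. Suppose that weights $0\le x_P<1$ on the $k$-states satisfy
\begin{equation}\label{l.cond}
p_{v_P}\le x_P\prod_{Q\text{ successor of }P}(1-x_Q)\qquad\text{for every $k$-state }P.
\end{equation}
Then all events fitting $(G,p)$ satisfy $\pp(A_v\mid\bigcap_{u<v}\bar A_u)\le x_v$ for each $v$, and hence $\pp(\bigcap\bar A_v)\ge\prod_{v\in V}(1-x_v)$.
\end{theorem}

When such weights exist, we say that \emph{memory $k$ certifies $p$}. Theorem \ref{t.mem} is a routine combination of the self-avoiding walk tree of Scott and Sokal \cite{SS} and Weitz \cite{We} with the finite-memory device of Fisher and Sykes \cite{FS}. Our main result is its converse.

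\begin{theorem}\label{t.main}
Let $G$ be any graph, with any order on its vertices, and let $k\ge1$.
\begin{enumerate}
\item[(a)] If $p\in\LL(G)$, then memory $k$ certifies $e^{-200/k^2}p$.
\item[(b)] If $p\in\LL(G)$ and the order is perfect, then memory $k$ certifies $p$ itself, with $\prod_v(1-x_v)=\BB_p(V)$.
\item[(c)] If $G$ has an induced cycle of length $m\ge k+3$ and $c>\cos^2(\pi/2m)$, then there is a $p\in\LL(G)$ such that memory $k$ does not certify $cp$.
\end{enumerate}
\end{theorem}

Part (b) is Theorem \ref{t.P} in the present language. Part (a) needs no hypothesis on cycles, degrees or labels, and part (c) with $m=k+3$ shows that its rate $k^{-2}$ is optimal. By (b) and (c), memory $1$ is exact for some order if and only if $G$ is chordal.

The proof of (a) depends on the following fact about the original Local Lemma.

\begin{theorem}\label{t.e}
For any graph $G$ and any $p\in\LL(G)$, there are $0\le z_v<1$ with
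\begin{equation}\label{l.e}
\frac{p_v}{e}\le z_v\prod_{u\sim v}(1-z_u)\quad\text{for all }v,\qquad\prod_v(1-z_v)\ge\BB_p(V).
\end{equation}
\end{theorem}

\begin{ex}
The constant label $q$ lies in $\LL(K_n)$ whenever $q<1/n$. At the vertex of least weight $x$, Theorem \ref{t.lll} requires $q\le x(1-x)^{n-1}\le\frac1n(1-\frac1n)^{n-1}$. So $e$ cannot be replaced by a smaller constant.
\end{ex}

One can also ask for locality in a stricter sense, with each ball of $G$ examined separately. Let $q_r=q_r(\Delta)$ be the supremum of the constant labels satisfying Shearer's condition on a ball of radius $r$ in the $\Delta$-regular tree, and let $q_\infty:=(\Delta-1)^{\Delta-1}/\Delta^\Delta$. The uniformly labeled tree turns out to be extremal among all graphs and all labelings.

\begin{theorem}\label{t.ball}
Let $\Delta\ge2$ and $r\ge0$, and let $G$ have maximum degree at most $\Delta$. If $p$ satisfies Shearer's condition on the subgraph induced by each ball of radius $r$, then $tp\in\LL(G)$ for all $0\le t<q_\infty/q_r$. This constant is best possible for every $\Delta$ and $r$. For $0<\ep\le1$ it is at least $1/(1+\ep)$ once $r\ge C(\ep^{-1/2}+\log^*\Delta)$, where $C$ is absolute.
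\end{theorem}

The case $r=0$, where $q_0=1$, is Shearer's bound for graphs of maximum degree $\Delta$ \cite{Sh}.

Pegden deduced from Theorem \ref{t.P} an efficient test for membership in $\LL(G)$ when $G$ is chordal. For general graphs, Harvey, Srivastava and Vondr\'ak \cite{HSV} showed that testing membership to exponentially small error is \#P-hard. They decided it up to a factor $1+\ep$ in time $(n/\ep)^{O(\sqrt{n/\ep}\,\log\Delta)}$. When $(1+\alpha)p\in\LL(G)$, they approximated $\BB_p(V)$ in time $(n/\ep\alpha)^{O(\log\Delta/\sqrt\alpha)}$ (see also \cite{PR}), and they asked for the optimal dependence on the slack $\alpha$. With randomization we make both running times fully polynomial. For $p\ne0$, define \emph{Shearer's threshold}
\[
\rho:=\sup\{t: tp\in\LL(G)\}.
\]

\begin{theorem}\label{t.alg}
There are algorithms which do the following for any graph $G$, rational labels $p\neq 0$, and rational $\alpha,\ep,\delta\in(0,1]$.
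\begin{enumerate}
\item[(a)] Correctly assert either that $p\in\LL(G)$ or that $(1+\ep)p\notin\LL(G)$, deterministically, in time $\Delta^{O(1/\sqrt\ep)}$ times a polynomial in the input size. Here $\Delta\ge2$ bounds the degrees.
\item[(b)] Given that $(1+\alpha)p\in\LL(G)$, compute $\BB_p(V)$ with relative error $\ep$. The same holds for $\BB_z(V)$, for any complex rational $z$ with $|z_v|\le p_v$ for all $v$.
\item[(c)] Compute $\rho$ within a factor $1+\ep$.
\end{enumerate}
Algorithms (b) and (c) are randomized and fail with probability at most $\delta$. Their running times are polynomial in the input size, $1/\ep$, $\log(1/\delta)$ and, for (b), $1/\alpha$.
\end{theorem}

Deterministic counting without a degree bound is also the subject of a very recent preprint of Yin and Zhang \cite{YZ}; we have not compared our running times with theirs.

We prove Theorems \ref{t.mem}--\ref{t.ball} in Section \ref{s.proof} and Theorem \ref{t.alg} in Section \ref{s.alg}. Section \ref{s.lop} records the lopsided versions.

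\section{Proof}\label{s.proof}

Let $[v]:=\{1,\dots,v\}$ and $E_W:=\bigcap_{w\in W}\bar A_w$. For $S\sbs V$ and $u\sim v$, put
\[
S^{vu}:=S\stm\bigl(\{v\}\cup\{w\in N(v):w>u\}\bigr),
\]
so that $V_{Pu}=(V_P)^{v_Pu}$. We first isolate the standard induction behind local lemmas.

\begin{observ}\label{o.sound}
Suppose each $P$ in some index set has a vertex $v_P$, a set $S_P\sbs V$ and a weight $x_P\in[0,1]$. Suppose that for each $u\in N(v_P)\cap S_P$ there is an index $P^u$ with vertex $u$ and $S_{P^u}\supseteq(S_P)^{v_Pu}$, and that
\[
p_{v_P}\le x_P\prod_{u\in N(v_P)\cap S_P}(1-x_{P^u}).
\]
Then events fitting $(G,p)$ satisfy $\pp(A_{v_P}\cap E_W)\le x_P\,\pp(E_W)$ for all $W\sbs S_P\stm\{v_P\}$.
\end{observ}

\begin{proof}
We use induction on $|W|$. Write $v=v_P$ and $W_0=W\stm N(v)$. Then
\begin{equation}\label{l.indep}
\pp(A_v\cap E_W)\le\pp(A_v\cap E_{W_0})\le p_v\,\pp(E_{W_0}).
\end{equation}
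Add the vertices $u\in W\cap N(v)$ to $W_0$ in increasing order. Just before $u$ is added, the current set is smaller than $W$ and lies in $S_{P^u}\stm\{u\}$. By induction, $\pp(E_W)\ge\pp(E_{W_0})\prod_{u\in W\cap N(v)}(1-x_{P^u})$, and the claim follows.
\end{proof}

Theorem \ref{t.mem} is the case where the indices are the $k$-states, with $S_v=[v]$ for one-vertex paths and $S_P=V_P$ otherwise. The required inclusions hold because $V_{[Pu]_k}\supseteq V_{Pu}$.

For $p\in\LL(G)$, $v\in V$ and $S\sbs V$, define
\[
\xi_p(v,S):=\frac{p_v\BB_p(S\stm N[v])}{\BB_p(S\stm\{v\})}=1-\frac{\BB_p(S\cup\{v\})}{\BB_p(S\stm\{v\})}\in[0,1).
\]
The next facts are well known \cite{SS}.

\begin{observ}\label{o.xi}
For $p\in\LL(G)$ we have
\begin{align}
\BB_p(S)&=\prod_{v\in S}\bigl(1-\xi_p(v,S\cap[v])\bigr),\label{l.prod}\\
p_v&=\xi_p(v,S)\prod_{u\in N(v)\cap S}\bigl(1-\xi_p(u,S^{vu})\bigr).\label{l.rec}
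\end{align}
The quantity $\xi_p(v,S)$ is nondecreasing in $S$ and in $p$, and $\xi_{sp}(v,S)\le s\,\xi_p(v,S)$ for $0\le s\le1$. For any labeling $p\ne0$, the threshold $\rho$ is the least positive root of $t\mapsto\BB_{tp}(V)$.
\end{observ}

\begin{proof}
Both products telescope, the second to $\BB_p(S\stm\{v\})/\BB_p(S\stm N[v])$. Solving \eqref{l.rec} for $\xi_p(v,S)$ gives monotonicity by induction on $|S\stm\{v\}|$, and then the bound on $\xi_{sp}$. Finally, Shearer's condition is open, so $\BB_{\rho p}(S)\le0$ for some $S$, while $0<\BB_{tp}(V)\le\BB_{tp}(S)$ for $t<\rho$.
\end{proof}

\noindent\textbf{Proving Theorem \ref{t.e}:}
For $0\le s\le1$ and $v\in S$, let
\begin{equation}\label{l.h}
h_v(s,S):=\frac{p_v\BB_{sp}(S\stm N[v])}{\BB_{sp}(S)},\qquad\text{so that}\qquad s\,h_v(s,S)=\frac{\xi_{sp}(v,S)}{1-\xi_{sp}(v,S)}.
\end{equation}
Thus $h_v(s,S)$ is nondecreasing in $S$. Write $h_v(s)=h_v(s,V)$ and
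\[
a_v:=\int_0^1(1-s)h_v(s)\,ds,\qquad z_v:=1-e^{-a_v}.
\]
Differentiating the definition of $\BB$ gives
\begin{equation}\label{l.diff}
-\frac{d}{ds}\log\BB_{sp}(S)=\sum_{u\in S}h_u(s,S).
\end{equation}
Suppose $p_v>0$, as otherwise the first inequality of \eqref{l.e} is trivial. Then
\begin{equation}\label{l.ode}
\frac{d}{ds}\log h_v(s)=\sum_{u\in V}h_u(s)-\sum_{u\notin N[v]}h_u(s,V\stm N[v])\ge\sum_{u\in N[v]}h_u(s).
\end{equation}
Since $h_v(0)=p_v$, integrating twice yields $\int_0^1\log h_v(s)\,ds\ge\log p_v+\sum_{u\in N[v]}a_u$. By Jensen's inequality,
\[
\log a_v\ge\int_0^1\log\bigl((1-s)h_v(s)\bigr)\,ds\ge-1+\log p_v+\sum_{u\in N[v]}a_u .
\]
In other words, $p/e$ satisfies even the condition of Koteck\'y and Preiss \cite{KP}. Hence
\[
z_v\prod_{u\sim v}(1-z_u)=(e^{a_v}-1)\exp\Bigl(-\sum_{u\in N[v]}a_u\Bigr)\ge\frac{p_v}{e}.
\]
By \eqref{l.diff} we have $\sum_va_v\le-\log\BB_p(V)$, which is the second inequality of \eqref{l.e}.\qed

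\begin{observ}\label{o.z}
These weights satisfy $\frac14(1-s)^2\,\xi_{sp}(v,V)\le z_v\le\xi_p(v,V)$ for $0\le s\le1$.
\end{observ}

\begin{proof}
Line \eqref{l.h} and Observation \ref{o.xi} give $(1-s)h_v(s)\le\xi_p(v,V)$, so $z_v\le a_v\le\xi_p(v,V)<1$. In particular $z_v\ge a_v/2$. By \eqref{l.ode} the function $h_v$ is nondecreasing, so $a_v\ge\frac12(1-s)^2h_v(s)\ge\frac12(1-s)^2\xi_{sp}(v,V)$.
\end{proof}

\noindent\textbf{Proving Theorem \ref{t.main}:}
For (a), the difficulty is that \eqref{l.rec} expresses a weight which remembers $j$ steps through weights which remember $j+1$. We average over $j$ with slowly varying coefficients, and use the $z_v$ to absorb the term $j=0$.

Put $K=k+1$, $s=1-K^{-2}$ and $\theta=\frac14K^{-4}$. For a $k$-state $P$ ending at $v$, let
\[
\xi_P^j:=\xi_{sp}(v,V_{[P]_j})\qquad(0\le j\le k).
\]
Observation \ref{o.z} says that $z_v\ge\theta\xi^0_P$. If $Q$ is a successor of $P$ ending at $u$ and $j<k$, then $u\in N(v)\cap V_{[P]_j}$ and $[Q]_{j+1}=[P]_ju$. Distinct successors end at distinct vertices. So \eqref{l.e} and \eqref{l.rec} give, with products over the successors of $P$,
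\begin{equation}\label{l.two}
\frac{p_v}{e}\le z_v\prod_Q(1-z_{v_Q}),\qquad sp_v\le\xi_P^{j-1}\prod_Q(1-\xi_Q^{j})\quad(1\le j\le k).
\end{equation}

For $0\le j\le k$ let $m_j=\min(j+1,K-j)$ and $b_j=m_j^2/\sigma$, where
\[
\sigma=\sum_{j=0}^km_j^2\ge\int_0^K\min(t,K-t)^2\,dt=\frac{K^3}{12}.
\]
Our assignment is
\[
x_P:=b_0z_{v_P}+\sum_{j=1}^kb_j\xi_P^j\in[0,1).
\]
Fix $P$ ending at $v$. We may assume $p_v>0$. The weighted AM--GM inequality gives $1-x_Q\ge(1-z_{v_Q})^{b_0}\prod_{j=1}^k(1-\xi_Q^j)^{b_j}$, so by \eqref{l.two},
\begin{equation}\label{l.first}
\prod_Q(1-x_Q)\ge\Bigl(\frac{p_v}{ez_v}\Bigr)^{b_0}\prod_{j=1}^k\Bigl(\frac{sp_v}{\xi_P^{j-1}}\Bigr)^{b_j}.
\end{equation}
Using $z_v\ge\theta\xi_P^0$ and AM--GM once more,
\begin{align}
x_P&\ge\frac{b_0}2z_v+\frac{\theta b_0}{2}\xi_P^0+\sum_{j=2}^kb_{j-1}\xi_P^{j-1}\notag\\
&\ge\Bigl(\frac{z_v}2\Bigr)^{b_0}\Bigl(\frac\theta2\Bigr)^{b_1}\prod_{j=1}^k\Bigl(\frac{b_{j-1}}{b_j}\,\xi_P^{j-1}\Bigr)^{b_j}.\label{l.second}
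\end{align}
Multiplying \eqref{l.first} and \eqref{l.second}, we get $x_P\prod_Q(1-x_Q)\ge e^{-\Lambda}p_v$, where
\[
\Lambda=\log\frac1s+b_0\log(2e)+b_1\log(8K^4)+\sum_{j=1}^kb_j\log\frac{b_j}{b_{j-1}}.
\]
From $\log y\le y-1$ and $|m_j-m_{j-1}|\le1$ we have
\[
b_j\log\frac{b_j}{b_{j-1}}\le b_j-b_{j-1}+\frac{(b_j-b_{j-1})^2}{b_{j-1}}\le b_j-b_{j-1}+\frac9\sigma .
\]
Since $b_0=b_k=1/\sigma$, $b_1\le4/\sigma$ and $16\log K\le6K$, it follows that
\[
\Lambda\le\frac2{K^2}+\frac{12}{K^3}\bigl(2+9+6K+9k\bigr)\le\frac{194}{K^2}.
\]
This proves (a).

For (b), suppose the order is perfect. If $u\sim v$ and $u<v$, then each larger neighbor of $u$ is equal or adjacent to $v$, and so is missing from $S^{vu}$ for every $S$. It follows that the states are decreasing paths, and that the successors of a state ending at $v$ correspond to all the smaller neighbors of $v$. So $x_P:=x_{v_P}$, with the weights of Theorem \ref{t.P}, satisfies \eqref{l.cond}.

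For (c), give the cycle the label $q$ and all other vertices the label $0$. Start at the largest vertex of the cycle and walk around it forever. Any $k+2$ consecutive vertices form an induced path, so each step leads to a successor, and the resulting sequence of states eventually has period $m$. If \eqref{l.cond} holds, multiplying it over a period gives $q^m\le\prod x_P(1-x_P)\le4^{-m}$, so $q\le\frac14$. On the other hand,
\[
\BB_p(V)=\operatorname{tr}\begin{pmatrix}1&-q\\1&0\end{pmatrix}^m
\]
is positive for $q\le\frac14$, and equals $2q^{m/2}\cos m\phi$ when $q=1/(4\cos^2\phi)$ with $0\le\phi<\pi/2$. By Observation \ref{o.xi}, the labeling lies in $\LL(G)$ for all $q<1/(4\cos^2(\pi/2m))$.\qed

\medskip
The probability bound in Theorem \ref{t.P} also survives. By Observation \ref{o.z}, the weights in (a) have $x_n\le\xi_p(n,V)$. Applying Theorem \ref{t.mem} to each of the graphs induced by $[1],\dots,[n]$ and using \eqref{l.prod}, we thus recover the lower bound $\BB_p(V)$ for events fitting $(G,e^{-200/k^2}p)$.

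\medskip
\noindent\textbf{Proving Theorem \ref{t.ball}:}
Let $\TT$ be the infinite $\Delta$-regular tree, with distance $d$. We first construct two kinds of test function on $\TT$, and then use them to average the weights coming from the different balls.

For $t>0$ let $\beta_0=0$ and $\beta_{j+1}=t/(1-\beta_j)^{\Delta-1}$. Order a ball of radius $r$ in $\TT$ from the leaves inward. This order is perfect, so by Theorem \ref{t.P} and the Lefthanded Local Lemma, the constant label $t$ satisfies Shearer's condition on the ball exactly when $\beta_1,\dots,\beta_r<1$ and $t<(1-\beta_r)^\Delta$. The $\beta_j$ increase with $j$, so these inequalities force $\beta_j\le1-t^{1/\Delta}$ for $j\le r$. By continuity, at $t=q_r$ we have $0<\beta_1,\dots,\beta_r<1$ and $q_r=(1-\beta_r)^\Delta$.

Using these values, choose $f(0),\dots,f(r)>0$ with
\[
\frac{f(i)}{f(i)+f(i-1)}=\beta_{r+1-i}\qquad(1\le i\le r),
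\]
and let $f(i)=0$ for $i>r$. Give the nodes of $\TT$ integer levels so that each node has one neighbor on the level above and $\Delta-1$ on the level below. For $c,P\in\TT$ put
\[
\mu(P):=(\Delta-1)^{\operatorname{level}(P)},\qquad\mu_c(P):=\mu(c)f(d(c,P)).
\]
The number of nodes at a given distance and relative level from $P$ does not depend on $P$. So we may scale $f$ to make $\sum_c\mu_c(P)=\mu(P)$ for all $P$. Directly from the definitions,
\begin{equation}\label{l.test}
\prod_{Q\sim P}\frac{\mu(P)}{\mu(P)+\mu(Q)}=q_\infty,\qquad
\prod_{Q\sim P}\frac{\mu_c(P)}{\mu_c(P)+\mu_c(Q)}=q_r\quad\text{if }d(c,P)\le r.
\end{equation}

Now fix a vertex $a$ of $G$. Let $T$ be the finite tree of paths whose root is $a$, and in which the children of $P$ are the $Pu$ with $u\in N(v_P)\cap V_P$. Its degrees are at most $\Delta$, so we may regard it as a subtree of $\TT$.

For $c\in\TT$ let $T_c=\{P\in T:d(c,P)\le r\}$. Every node of $T_c$ is within distance $r$ of the node of $T$ nearest to $c$. Hence the vertices $v_P$ with $P\in T_c$ lie in a single ball $X$ of radius $r$ in $G$. By hypothesis we may define $x^c_P:=\xi_p(v_P,V_P\cap X)$ for $P\in T_c$, working in the graph induced by $X$. For adjacent $P,Q\in\TT$ set
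\[
y^c_{PQ}:=\begin{cases}
0&P\notin T_c,\\
1&P\in T_c,\ Q\notin T_c,\\
x_P^c&P,Q\in T_c,\ Q\text{ the parent of }P,\\
1-x_Q^c&P,Q\in T_c,\ Q\text{ a child of }P.
\end{cases}
\]
Then $y^c_{PQ}+y^c_{QP}\le1$, and \eqref{l.rec} gives $\prod_{Q\sim P}y^c_{PQ}\ge p_{v_P}$ for $P\in T_c$. The averages
\[
y_{PQ}:=\sum_c\frac{\mu_c(P)+\mu_c(Q)}{\mu(P)+\mu(Q)}\,y^c_{PQ}
\]
still satisfy $y_{PQ}+y_{QP}\le1$. For $P\in T$, H\"older's inequality and \eqref{l.test} give
\begin{align*}
\prod_{Q\sim P}y_{PQ}&\ge\Biggl(\sum_{c:\,d(c,P)\le r}\ \prod_{Q\sim P}\Bigl(\frac{\mu_c(P)+\mu_c(Q)}{\mu(P)+\mu(Q)}\,y^c_{PQ}\Bigr)^{1/\Delta}\Biggr)^{\Delta}\\
&\ge\frac{q_\infty}{q_r}\,p_{v_P}\Bigl(\sum_c\frac{\mu_c(P)}{\mu(P)}\Bigr)^\Delta=\frac{q_\infty}{q_r}\,p_{v_P}.
\end{align*}
Given $0\le\lambda<1$, put $x_a=\lambda$, and $x_Q=\lambda y_{QP}$ when $Q$ is a child of $P$. These weights satisfy the hypothesis of Observation \ref{o.sound} for the labels $\lambda(q_\infty/q_r)p$, with $S_P=V_P$. So events fitting these labels have $\pp(A_a\cap E_W)\le\lambda\,\pp(E_W)$ whenever $a\notin W$. As $a$ was arbitrary, $\pp(E_V)\ge(1-\lambda)^n>0$.

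To estimate $q_r$, run the recursion with $t=(1+\ep)q_\infty$ and put $\zeta_j=\Delta\beta_j-1\ge-1$. As long as $\beta_j<1$,
\[
\zeta_{j+1}=(1+\ep)\Bigl(1-\frac{\zeta_j}{\Delta-1}\Bigr)^{1-\Delta}-1\ge(1+\ep)e^{\zeta_j}-1\ge\zeta_j+\frac{\ep+\zeta_j^2/2}{e}.
\]
Before passing $2$, the sequence spends $O(\ep^{-1/2})$ steps in the range $|\zeta|\le\sqrt\ep$, and $O(2^{-i}\ep^{-1/2})$ steps in each range $2^i\sqrt\ep\le|\zeta|\le2^{i+1}\sqrt\ep$. Afterwards $\zeta_{j+1}\ge2^{\zeta_j}$. So $\beta_j\ge1$ for some $j=O(\ep^{-1/2}+\log^*\Delta)$, and $q_r\le(1+\ep)q_\infty$ for all $r\ge j$.

Finally, a ball of any radius $R$ in $\TT$, with any constant label below $q_r$, satisfies the hypothesis of the theorem. If the theorem held with $\kappa$ in place of $q_\infty/q_r$, we would have $\kappa q_r\le q_R$ for all $R$, and hence $\kappa q_r\le q_\infty$.\qed

\section{Algorithm}\label{s.alg}

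\noindent\textbf{Proving Theorem \ref{t.alg}(a):}
Let $k=\lceil\sqrt{800/\ep}\,\rceil$. There are at most $2n\Delta^k$ $k$-states. Starting from $x_P^{(0)}=0$, compute
\[
x_P^{(i+1)}=\frac{p_{v_P}}{\prod_{Q\text{ successor of }P}\bigl(1-x_Q^{(i)}\bigr)}\qquad(0\le i<n),
\]
rounding each value up, by a factor of at most $1+\ep/4$, to $O(\log(2/\ep))$ significant bits. Stop if a value reaches $1$.

Any weights certifying $(1+\ep/4)p$ would bound all the computed values from above, by induction on $i$. So if we stop, no such weights exist, and Theorem \ref{t.main}(a) gives $e^{\ep/4}(1+\ep/4)p\notin\LL(G)$. Hence $(1+\ep)p\notin\LL(G)$.

If we do not stop, give each $n$-state $P$ with $j$ edges the weight $x^{(n-j)}_{[P]_k}$. Truncation maps the successors of $P$ under memory $n$ injectively to successors of $[P]_k$ under memory $k$. So these weights are defined and satisfy \eqref{l.cond}, and $p\in\LL(G)$.\qed

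\medskip
Pegden's algorithm for chordal graphs computes the numbers $\xi_p(v,[v])$ one vertex at a time, each from the earlier ones. For general graphs we do the same with the \emph{functions}
\[
x_v(S):=\xi_p(v,S\cap[v])\qquad(S\sbs V),
\]
storing each as a short list of weighted sets. The stored lists guide the sampling of the next one, but the estimate is unbiased apart from truncation and rounding, so errors do not accumulate. Reusing stored samples in this way recalls the algorithm of Arenas, Croquevielle, Jayaram and Riveros for automata \cite{ACJR}.

Fix $v$ and let $W=[v-1]$. A \emph{run} starts at the set $U_0=W\stm N(v)$ and ends on first reaching $W$. From a set $U\ne W$, with $u=\min(W\stm U)$, it makes one of two moves:
\begin{itemize}
\item a \emph{success}, of weight $1$, to $U\cup\{u\}$;
\item a \emph{failure at $u$}, of weight $p_u$, to $U\stm N(u)$.
\end{itemize}
For a run $\gamma$, let $\omega_p(\gamma)$ be $p_v$ times the product of the weights of its moves, and let $F(\gamma)$ be the set of vertices at which it fails. The following is a form of the Cartier--Foata expansion \cite{CF}, with moves resembling those of the randomness recycler \cite{FH}.

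\begin{observ}\label{o.run}
For $p\in\LL(G)$ we have $x_v(S)=\sum_{\gamma:\,F(\gamma)\sbs S}\omega_p(\gamma)$.
\end{observ}

\begin{proof}
We have $\BB_p(U)=\BB_p(U\cup\{u\})+p_u\BB_p(U\stm N(u))$. So there is a Markov chain which takes a move $U\to U'$ of weight $w$ with probability $w\BB_p(U')/\BB_p(U)$. Successes have positive probability, so the chain reaches $W$ almost surely. By telescoping, the probability $\pi(\gamma)$ of a run satisfies
\begin{equation}\label{l.pi}
\omega_p(\gamma)=x_v(V)\,\pi(\gamma).
\end{equation}
Summing over $\gamma$ proves the case $S=V$. The general case follows by setting the labels on $W\stm S$ to $0$.
\end{proof}

\noindent\textbf{Proving Theorem \ref{t.alg}(b):}
We may delete the vertices labeled $0$. Set
\[
\eta=\Bigl(\frac{\alpha\ep}{10n}\Bigr)^3,\qquad m=\Bigl\lceil\frac2\alpha\log\frac4\eta\Bigr\rceil,\qquad M=\Bigl\lceil\frac8{\eta^2}\log\frac{2^{n+3}n}\delta\Bigr\rceil.
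\]
Since $\log(4/\eta)\le2\eta^{-1/3}$, we have $m+1\le8\alpha^{-1}\eta^{-1/3}$.

The slack is used in two ways. First, Observation \ref{o.xi} gives $x_v(S)\le1/(1+\alpha)\le1-\alpha/2$. Second, by Observation \ref{o.run} applied to $(1+\alpha)p$, the runs with more than $m$ failures have total weight $\sum\omega_p(\gamma)\le(1+\alpha)^{-m}\le\eta/4$.

For $v=1,\dots,n$ in turn, we construct a function $\hat x_v$ with values in $[0,1-\alpha/2]$ such that
\begin{equation}\label{l.inv}
|\hat x_v(S)-x_v(S)|\le\eta\qquad\text{for all }S\sbs V.
\end{equation}
Suppose this has been done for the vertices of $W=[v-1]$. For $S\sbs W$ let $\hat\BB(S):=\prod_{u\in S}(1-\hat x_u(S))$. By \eqref{l.prod},
\begin{equation}\label{l.approx}
\bigl|\log\hat\BB(S)-\log\BB_p(S)\bigr|\le2n\eta/\alpha.
\end{equation}

Generate a run by choosing each move $U\to U'$ with probability proportional to its weight times $\hat\BB(U')$. If more than $m$ failures occur, abandon the run and give it score $0$. Otherwise we obtain a run $\gamma$, and we know the probability $\hat\pi(\gamma)$ with which it was generated. Its score is $\omega_p(\gamma)/\hat\pi(\gamma)$, rounded down to a multiple of $\eta/4$.

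By \eqref{l.approx}, the probability of each move is within a factor $e^{4n\eta/\alpha}$ of its probability in the true chain. A run with at most $m$ failures has at most $(m+1)n$ moves. So by \eqref{l.pi}, its score is at most
\[
\frac{\pi(\gamma)}{\hat\pi(\gamma)}\le\exp\Bigl(\frac{4n^2(m+1)\eta}{\alpha}\Bigr)\le\exp\Bigl(\frac{32n^2\eta^{2/3}}{\alpha^2}\Bigr)\le e^{0.32}<2.
\]
Repeat this independently $M$ times, store the scores $Y_i$ and failure sets $F_i$, and define
\[
\hat x_v(S):=\min\Bigl(1-\frac\alpha2,\ \frac1M\sum_{i=1}^MY_i\,\mathbf 1[F_i\sbs S]\Bigr).
\]
Condition on the earlier lists. By Observation \ref{o.run}, each summand has mean within $\eta/2$ of $x_v(S)$, since abandoning and rounding each cost at most $\eta/4$. By Hoeffding's inequality, the average differs from its mean by more than $\eta/2$ with probability at most $2e^{-M\eta^2/8}$. Taking the minimum cannot increase the error. A union bound over the $2^n$ sets $S$ shows that \eqref{l.inv} fails with probability at most $\delta/4n$.

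Thus with probability at least $1-\delta/4$ we finish with \eqref{l.approx} holding for \emph{all} $S\sbs V$, and in particular with relative error at most $\ep$. Because the scores are rounded, all numbers have polynomial bit length. The rational transition probabilities can be simulated with polynomially many fair coins, except with probability $\delta/4$ in total.

For complex $z$, the identity $\BB_z(W)\sum_\gamma\omega_z(\gamma)=z_v\BB_z(U_0)$ extends from real $0\le z\le p$ to the polydisc $|z_u|\le p_u$, where the series converges absolutely. Hence $\BB_z(V)$ is the product over $v$ of the factors $1-\sum_\gamma\omega_z(\gamma)$, each of modulus at least $\alpha/2$. Estimate each sum from $4M$ fresh runs, replacing the indicator by $\omega_z(\gamma)/\omega_p(\gamma)$, which has modulus at most $1$. Hoeffding's inequality for the real and imaginary parts gives error at most $2\eta$ in every factor, except with probability $\delta/4$. The product then has relative error at most $(1+4\eta/\alpha)^n-1\le\ep$.\qed

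\medskip
\noindent\textbf{Proving Theorem \ref{t.alg}(c):}
As in \cite{HSV}, we reduce to evaluations at points of polynomially small slack. Scale the labels so that $\max p_v=1$. Then $1/n\le\rho\le1$, the lower bound being the union bound. Let $Z(t)=\BB_{tp}(V)$ and
\[
D(t):=-\frac{Z'(t)}{Z(t)}=\sum_v\frac{p_v\BB_{tp}(V\stm N[v])}{\BB_{tp}(V)}.
\]
We claim that
\begin{equation}\label{l.newton}
\frac1{\rho-t}\le D(t)\le\frac n{\rho-t}\qquad(0\le t<\rho).
\end{equation}
The upper bound follows from \eqref{l.h}, since $\xi_{tp}(v,V)\le t/\rho$ by Observation \ref{o.xi}. For the lower bound, $Z''(t)$ is a nonnegative combination of values $\BB_{tp}(S)$. So $Z$ is convex on $[0,\rho]$, and $0=Z(\rho)\ge Z(t)+(\rho-t)Z'(t)$.

Let $\tau=\ep/16n^2$ and start at $t=0$. We maintain $\rho-t\ge\tau$, so that $(1+\tau/2)tp\in\LL(G)$. The algorithm just given, with slack $\tau/2$ and constant accuracy, then yields an estimate $\hat D$ with $\frac34\le\hat D/D(t)\le\frac43$. Let $g$ be the largest power of $2$ not exceeding $1/(3\hat D)$. By \eqref{l.newton},
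\[
\frac{\rho-t}{8n}\le g\le\frac{\rho-t}2 .
\]
If $g\ge\tau$, replace $t$ by $t+g$ and repeat; this preserves $\rho-t\ge\tau$. If $g<\tau$, output $t$. In that case $0<\rho-t<8n\tau\le\ep\rho/2$, so $t<\rho\le(1+\ep)t$. There are at most $1+1/\tau$ rounds, and we divide the failure probability $\delta$ among them.\qed

\medskip
The hardness result of \cite{HSV} rules out time polynomial in $\log(1/\ep)$ in (c), unless \#P has efficient randomized algorithms. We have not been able to derandomize (b) and (c).

\section{Lopsidedness}\label{s.lop}

Independence entered our arguments only in line \eqref{l.indep}. There it is enough that
\[
\pp(A_v\cap E_W)\le p_v\,\pp(E_W)\qquad\text{for all }W\sbs V\stm N[v],
\]
that is, that $(G,p)$ be a labeled lopsidependency graph for the events. So Theorem \ref{t.mem} holds under this weaker hypothesis. Scott and Sokal \cite{SS} showed that weakening the hypothesis in this way leaves the set $\LL(G)$ unchanged. Theorems \ref{t.main}--\ref{t.alg} therefore hold as stated for lopsidependency graphs.

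\end{document}
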